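\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the reduced horoboundary of the Heisenberg group]{On the reduced horoboundary of the discrete Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group with a word metric acts on its horofunctions modulo bounded functions. Bader and Finkelshtein proved, by means of a discrete isoperimetric inequality, that for the Heisenberg group this action is trivial for every finite generating set. We give a short proof which uses only the commutator relation and the triangle inequality. Combined with a theorem of Stoll, the method extends to all nilpotent groups of class two.
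\end{abstract}

\maketitle

\section{Introduction}

When a point of a metric space escapes to infinity, the limits of its normalized distance function are called horofunctions. They form the horoboundary, introduced by Gromov \cite{G}. Identifying two horofunctions whenever their difference is bounded gives the {\bf reduced horoboundary}.

A finitely generated group acts on the reduced horoboundary of each of its word metrics. For a hyperbolic group this is the action on the Gromov boundary, while for an abelian group the action is trivial. Bader and Finkelshtein \cite{BF} proposed that nilpotent groups behave like abelian ones.

\begin{conj}[Bader--Finkelshtein]
A finitely generated nilpotent group acts trivially on the reduced horoboundary of each of its word metrics.
\end{conj}

Their main result \cite[Theorem B]{BF} is the following case. Our aim is to give it a short and self-contained proof.

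\begin{mthm}[Bader--Finkelshtein]\label{thmA}
For every finite generating set $S$ of the discrete Heisenberg group $H_3(\bbZ)$, the group fixes each point of the reduced horoboundary of $(H_3(\bbZ),S)$.
\end{mthm}

Bodart and Tashiro \cite{BT} disproved the conjecture with the discrete Cartan group, which has class three. As a complement to Theorem~\ref{thmA} we show that there is no counterexample of smaller class. To our knowledge this is new.

\begin{mthm}\label{thmB}
The conjecture holds for all finitely generated nilpotent groups of class at most two.
\end{mthm}

Walsh \cite{W} had earlier found finite orbits in the horoboundaries of nilpotent groups. The proof of Theorem~\ref{thmA} in \cite{BF} goes through a condition called property EH. To verify it, the authors solve a discrete isoperimetric problem and compute the word norm near the center up to a bounded error. Fisher and Nicolussi Golo \cite{FN} proved the analogous theorem for polygonal sub-Finsler metrics on the real Heisenberg group, by analyzing the Pansu derivatives of the distance. This gives a second route to Theorem~\ref{thmA}, through Krat's theorem \cite{K} that every word metric is at bounded distance from such a metric (see \cite[Section 1.2]{BT} for the passage between the two boundaries).

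Our proof needs no formula or approximation for the word norm. Given a group element $g$ and a sequence $w_n$ converging to a horofunction, we split into two cases according to the {\bf displacement} $d(w_n,gw_n)$. If it has a bounded subsequence, then $w_n$ and $gw_n$ define the same point of the reduced horoboundary, by the triangle inequality. If it tends to infinity, we conjugate an initial segment of a geodesic by $g^{\pm1}$. This conjugation device comes from \cite[proof of Corollary 5.2]{BF}, where it handles the easy case. What we add is the dichotomy: the sequences to which the device does not apply, and for which \cite{BF} needs the isoperimetric problem, all fall under the first case.

Section~\ref{sec2} fixes the notation and Section~\ref{sec3} proves Theorem~\ref{thmA}. The other two sections are complements, on which that proof does not depend. In Section~\ref{sec4} we recover property EH, and in Section~\ref{sec5} we prove Theorem~\ref{thmB}.

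\section{Reduced Horoboundaries and Displacement}\label{sec2}

Let $G$ be a group with a finite generating set $S$, which we may take to be symmetric. We write $\norm{\cdot}$ for the word norm and $d(p,q)=\norm{p^{-1}q}$ for the word metric. Up to an additive constant, a {\bf horofunction} is a pointwise limit
\[ \phi(p)=\lim_{n\to\infty}\big(d(p,w_n)-\norm{w_n}\big),\qquad \norm{w_n}\to\infty. \]
The group acts by $g\phi(p)=\phi(g^{-1}p)$, so that
\begin{equation}\label{eq:lim}
g\phi(p)-\phi(p)=\lim_{n\to\infty}\big(d(p,gw_n)-d(p,w_n)\big).
\end{equation}
Triviality of the action on the reduced horoboundary means that, for each $g$ and each $\phi$, this is a bounded function of $p$. The bound may depend on both $g$ and $\phi$.

Put $[g,h]=g^{-1}h^{-1}gh$, and suppose from now on that all commutators are central. Then $[g,h]$ is multiplicative in each variable, and
\[ h^{-1}gh=g[g,h],\qquad ghg^{-1}=[g,h]h. \]
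We have two ways of estimating the right hand side of \eqref{eq:lim}. The triangle inequality gives
\begin{equation}\label{eq:near}
|d(p,gw)-d(p,w)|\leq d(w,gw)=\norm{g[g,w]},
\end{equation}
and the identity $p^{-1}gw=g[g,p]\,p^{-1}w$ gives
\begin{equation}\label{eq:far}
|d(p,gw)-d(p,w)|\leq \norm{g}+\Big|\,\norm{[g,p]\,p^{-1}w}-\norm{p^{-1}w}\,\Big|.
\end{equation}

\section{The Heisenberg Group - Proof of Theorem A.}\label{sec3}

Let $G=H_3(\bbZ)$, the set $\bbZ^3$ with the product
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'), \]
and let $c$ be the central element $(0,0,1)$. Fix $g=(\alpha,\beta,\gamma)\in G$. Comparing $gh$ with $hg$, we find
\[ [g,h]=c^{\chi(h)},\qquad\text{where}\quad \chi(x,y,z)=\alpha y-\beta x. \]
The map $\chi\colon G\to\bbZ$ is a homomorphism and $\chi(c)=0$. Set
\[ M=\max_{s\in S}|\chi(s)|,\qquad D_g=2\norm{g}+M\norm{c}. \]

\begin{lemma}\label{prefix}
If $h\in G$ and $k\in\bbZ$ satisfy $|k|\leq|\chi(h)|$, then
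\[ \big|\,\norm{c^kh}-\norm{h}\,\big|\leq D_g. \]
\end{lemma}

\begin{proof}
Choose $\eps=\pm1$ so that $\eps k$ lies between $0$ and $\chi(h)$. Along the prefixes of a geodesic word for $h$, the value of $\chi$ moves from $0$ to $\chi(h)$ in steps of size at most $M$, so at some prefix it is within $M$ of $\eps k$. Thus
\[ h=uv,\qquad \norm{h}=\norm{u}+\norm{v},\qquad k=\eps\chi(u)+r\quad\text{with } |r|\leq M. \]
Since $g^{\eps}ug^{-\eps}=c^{\eps\chi(u)}u$, we have
\[ c^kh=c^r\,g^{\eps}ug^{-\eps}\,v, \]
and hence $\norm{c^kh}\leq\norm{h}+D_g$. As $\chi(c^kh)=\chi(h)$, the same argument applies to $c^kh$ and $-k$, and gives $\norm{h}\leq\norm{c^kh}+D_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\phi$ be the horofunction defined by a sequence $(w_n)$.

Suppose that $\chi(w_n)$ takes some value $m$ infinitely often. Applying \eqref{eq:near} to these $w_n$, we get from \eqref{eq:lim} that $|g\phi-\phi|\leq\norm{gc^m}$ everywhere.

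Otherwise $|\chi(w_n)|\to\infty$. Fix $p\in G$. For large $n$ we have $|\chi(p)|\leq|\chi(p^{-1}w_n)|$, so Lemma~\ref{prefix} applies with $k=\chi(p)$ and $h=p^{-1}w_n$. By \eqref{eq:far} and \eqref{eq:lim},
\[ |g\phi(p)-\phi(p)|\leq\norm{g}+D_g. \]
In both cases $g\phi-\phi$ is bounded.
\end{proof}

\begin{remark}
The coordinates served only to define $\chi$. The same proof therefore works for every finitely generated group whose commutator subgroup is central and infinite cyclic, for instance for the groups $H_{2n+1}(\bbZ)\times\bbZ^l$.
\end{remark}

\section{Property EH for the Heisenberg Group}\label{sec4}

In the first case above, the bound depends on $\phi$. The argument of \cite{BF} gives a bound which does not, because it establishes the following statement, called there {\bf property EH}. This too follows from Lemma~\ref{prefix}.

\begin{prop}[{\cite[Corollary 5.2]{BF}}]\label{EH}
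For every word norm on $H_3(\bbZ)$ there is a constant $D$ such that, for each $k\in\bbZ$, all but finitely many $h$ satisfy
$\big|\,\norm{c^kh}-\norm{h}\,\big|\leq D$.
\end{prop}

By \eqref{eq:lim} and \eqref{eq:far}, it follows that $|g\phi-\phi|\leq\norm{g}+D$ for all $g$ and all horofunctions $\phi$.

\begin{proof}
Let $a=(1,0,0)$, $b=(0,1,0)$ and $D=\max\{D_a,D_b\}$. The homomorphisms $\chi$ attached to $a$ and $b$ are $y$ and $-x$. Fix $k\neq0$ and take a geodesic word for $h$, of length $\ell$.

Suppose that some prefix $u$ of this word has $|x|\geq|k|$ or $|y|\geq|k|$, and write $h=uv$. Lemma~\ref{prefix}, applied to $u$, gives
\begin{equation}\label{eq:EH}
\norm{c^kh}\leq\norm{c^ku}+\norm{v}\leq\norm{h}+D.
\end{equation}

Suppose instead that all prefixes have $|x|,|y|<|k|$. Then each letter changes the third coordinate by $O(1)$, where the implied constants depend only on $k$ and $S$. Hence $h=b^ya^xc^z$ with $x,y=O(1)$ and $z=O(\ell)$. Write $|z|=m^2+r$ with integers $m\geq 0$ and $0\leq r\leq2m$. Then $c^{|z|}=[a^m,b^m]c^r$ has norm $O(m)$, so $\ell=\norm{h}=O(1+\sqrt{\ell})$. This bounds $\ell$.

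Thus \eqref{eq:EH} holds for all but finitely many $h$. Replacing $k$ by $-k$ and $h$ by $c^kh$ gives the opposite inequality.
\end{proof}

\section{Groups of Class Two - Proof of Theorem B.}\label{sec5}

When the commutator subgroup has higher rank, we conjugate several segments of a word instead of one. A theorem of Stoll keeps their number bounded.

Let $G$ be a torsion free nilpotent group of class two with a finite symmetric generating set $S$, and let $G_\bbR$ be its real Mal'cev completion. An {\bf $\bbR$-word} with $m$ syllables is an expression $s_1^{\lambda_1}\cdots s_m^{\lambda_m}$ with $s_i\in S$ and real $\lambda_i\geq0$. It represents an element of $G_\bbR$, and its length is $\sum\lambda_i$. We use \cite[Lemma 3.3 and Theorem 4.5]{S} in the following form; see also \cite[Section 2.1]{BT}.

\begin{theorem}[Stoll]\label{stoll}
There is $K\in\bbN$ such that for every $h\in G$:
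\begin{enumerate}
\item some $\bbR$-word with $K$ syllables and length at most $\norm{h}$ represents $h$;
\item every $\bbR$-word representing $h$ has length at least $\norm{h}-K$.
\end{enumerate}
\end{theorem}

The idea of absorbing commutators by conjugating the long syllables of such a word appears in \cite[Section 2.1]{BT}, in a study of geodesic rays.

\begin{prop}\label{two}
Let $G$ be a finitely generated nilpotent group of class at most two, with a word metric. For every $g\in G$ and every sequence $(w_n)$ in $G$,
\[ \sup_{p\in G}\ \liminf_{n\to\infty}\big(d(p,gw_n)-d(p,w_n)\big)<\infty. \]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{two} $\Rightarrow$ Theorem~\ref{thmB}]
By \eqref{eq:lim}, the function $g\phi-\phi$ is bounded above for every $g$ and every horofunction $\phi$. Hence so is $\phi-g\phi=g(g^{-1}\phi-\phi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
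The torsion subgroup of $G$ is finite, so dividing by it changes distances by a bounded amount. We may thus assume that $G$ is torsion free. We may also assume that it has class two, since \eqref{eq:near} settles the abelian case.

Let $\pi\colon G_\bbR\to\bbR^l$ be the abelianization map, so that $\pi(G)$ is a lattice. There are finitely many subspaces $V$ spanned by subsets of $\pi(S)$, and the image of $\pi(G)$ in each $\bbR^l/V$ is discrete. Passing to a subsequence, which can only increase the lower limits, we arrange that
\begin{equation}\label{eq:dich}
\text{for each such $V$, $\pi(w_n)$ mod $V$ is constant or tends to infinity.}
\end{equation}
The sequence, and in particular its first term $w_1$, is now fixed.

Let $p\in G$ and $h_n=p^{-1}w_n$. By Theorem~\ref{stoll}(1) we can write
\[ h_n=s_1^{\lambda_{1,n}}\cdots s_K^{\lambda_{K,n}},\qquad \sum_i\lambda_{i,n}\leq\norm{h_n}. \]
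Choose an infinite set $N\subset\bbN$ along which the letters $s_i$ do not depend on $n$ and each $\lambda_{i,n}$ is bounded or tends to infinity. Let $I$ be the set of indices of the latter kind, and let $V$ be the span of $\{\pi(s_i):i\in I\}$. Modulo $V$, the sequence $\pi(w_n)=\pi(p)+\pi(h_n)$ is bounded along $N$, so by \eqref{eq:dich} it is constantly equal to $\pi(w_1)$. Therefore the vectors
\[ \pi(p)-\pi(w_1)+\sum_{i\notin I}\lambda_{i,n}\pi(s_i),\qquad n\in N, \]
lie in $V$. Being bounded, they are linear combinations of the $\pi(s_i)$, $i\in I$, with bounded coefficients. Hence for every large $n\in N$ there are real numbers $t_i$ with
\[ \pi(w_1^{-1}p)=\sum_{i=1}^Kt_i\pi(s_i),\qquad |t_i|\leq\lambda_{i,n}. \]
The homomorphism $[g,\cdot\,]$ on $G_\bbR$ factors through $\pi$, so $[g,w_1^{-1}p]=\prod_i[g,s_i^{t_i}]$.

Write $t_i=\eps_i|t_i|$ with $\eps_i=\pm1$, and replace the $i$-th syllable of $h_n$ by
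\[ g^{\eps_i}\,s_i^{|t_i|}\,g^{-\eps_i}\,s_i^{\lambda_{i,n}-|t_i|}=[g,s_i^{t_i}]\,s_i^{\lambda_{i,n}}, \]
spelling $g^{\pm1}$ by geodesic words. Doing this for all $i$ produces an $\bbR$-word of length at most $\norm{h_n}+2K\norm{g}$ which represents $[g,w_1^{-1}p]\,h_n\in G$. Since
\[ p^{-1}gw_n=g[g,w_1]\cdot[g,w_1^{-1}p]\,h_n, \]
Theorem~\ref{stoll}(2) gives
\[ d(p,gw_n)-d(p,w_n)\leq\norm{g[g,w_1]}+2K\norm{g}+K \]
for all large $n\in N$. The right hand side does not depend on $p$.
\end{proof}

\end{document}
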